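# The functorial nerve theorem without cofibration hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** For closed covers, the unified nerve theorem of Bauer, Kerber, Roll and Rolle assumes that the space is compactly generated, that the cover is locally finite and locally finite dimensional, and that all latching inclusions are cofibrations. We show that a locally finite good closed cover of an arbitrary space $X$ has nerve homotopy equivalent to $X$ if and only if $X$ has the homotopy type of a CW complex. The equivalence is given by a natural zigzag. The result holds for a much larger class of covers, whose members need be neither open nor closed. It has versions for non-contractible intersections, for weak equivalences, and for a range of dimensions. Separately, we show that compact generation and local finite dimensionality can be deleted from the unified nerve theorem with nothing put in their place.

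## 1. Introduction

Spaces are arbitrary topological spaces, and products and subspaces have their ordinary topologies. A space has *CW type* if it is homotopy equivalent to a CW complex. Statements about homotopy groups refer to all base points.

Let $\mathcal A=(A_i)_{i\in I}$ be a cover of $X$ by subsets, and write $A_J=\bigcap_{i\in J}A_i$. The *nerve* $N$ consists of the nonempty finite sets $J\subseteq I$ with $A_J\ne\emptyset$. The cover is *good* if $A_J$ is contractible for all $J\in N$. We write $\Delta^J$ for the simplex spanned by $J$ and $b_J$ for its barycenter. A point $t\in|N|$ has barycentric coordinates $t_i$ and support $\operatorname{supp}t=\{i:t_i>0\}$.

The *blowup complex* is
$$B=\{(x,t): t\in |N|,\ x\in A_{\operatorname{supp}t}\},$$
with the final topology for the inclusions $A_J\times\Delta^J\to B$, $J\in N$. The projections
$$X\xleftarrow{\ \rho_S\ }B\xrightarrow{\ \rho_N\ }|N|$$
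are natural for all morphisms of covered spaces [BKRR]. So any theorem saying that they are equivalences is a functorial nerve theorem.

### Previous results

For $T\in N$, the *latching space* is $L(T)=\bigcup_{J\supsetneq T}A_J\subseteq A_T$.

**Unified nerve theorem** ([BKRR, Theorem 5.9]).

- **1(a)** If $\mathcal A$ is open, then $\rho_S$ is a weak equivalence. If $\mathcal A$ is also numerable, then $\rho_S$ is a homotopy equivalence.
- **1(b)** Suppose that $X$ is compactly generated and that $\mathcal A$ is closed and locally finite. Suppose that $\mathcal A$ is *locally finite dimensional*, meaning that every vertex of $N$ has a finite-dimensional star. If every $(A_T,L(T))$ is a closed pair with the homotopy extension property, then $\rho_S$ is a homotopy equivalence.
- **2(a)** If all $A_J$, $J\in N$, are (weakly) contractible, then $\rho_N$ is a (weak) homotopy equivalence.
- **2(b)** If all $A_J$, $J\in N$, are compactly generated and acyclic over a ring $\Lambda$, then $\rho_N$ is a $\Lambda$-homology isomorphism.

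Part 1(a) goes back to Segal [Se] and Dugger–Isaksen [DI].

Other nerve theorems for closed covers, due to Borsuk [Bo], Borel–Serre [BS] and Nagórko [Na], require the intersections to be absolute retracts or absolute extensors. Nagórko's theorem applies to locally finite, locally finite dimensional, star-countable closed covers of normal spaces.

Ramras [Ra] extended Björner's nerve theorem in a range of dimensions [Bj] to open covers and to covers of CW complexes by subcomplexes, without local finiteness, and also to multinerves. Gillespie [Gi] proved a homological version for open covers.

For closed covers without cofibration or retract conditions, the results I know of concern cohomology or shape. They include Leray's theorem in sheaf cohomology [Go, II.5.2] (see [Iv] for singular cohomology) and Haine's proper descent theorem for locally compact Hausdorff spaces [Hai, §2]. For recent work on shape and descent, see [Le] and [Ma].

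### New results

**Definition.** A cover $\mathcal A$ is *path-finite* if, for every path $\gamma:[0,1]\to X$, the interval is a union of finitely many closed sets, each mapped by $\gamma$ into a member of $\mathcal A$.

A closed cover is path-finite exactly when each path lies in a finite union of members. By compactness, the following covers are path-finite:

- locally finite closed covers;
- covers of a CW complex by subcomplexes;
- open covers;
- any cover refined by one of these.

**Definition.** A space $Y$ is *mild* if, for every $m$ and every compact $C\subset\mathbb R^m$, every map $C\to Y$ is homotopic to a map that extends to a neighborhood of $C$.

Mildness depends only on the homotopy type. All spaces of CW type and all locally contractible metrizable spaces are mild (Lemma 3.1). In particular, every contractible space is mild, however bad its local structure.

**Theorem A.** *Let $\mathcal A$ be a path-finite cover of an arbitrary space $X$.*

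1. *If all $A_J$, $J\in N$, are mild, then $\rho_S$ is injective on $\pi_k$ for all $k\ge0$. If $X$ is also mild, then $\rho_S$ is a weak homotopy equivalence.*
2. *If all $A_J$, $J\in N$, have CW type, then $\rho_S$ is a homotopy equivalence if and only if $X$ has CW type.*
3. *If $\mathcal A$ is good, then $X\simeq|N|$ if and only if $X$ has CW type. In that case both $\rho_S$ and $\rho_N$ are homotopy equivalences.*

No inclusion is assumed to be a cofibration. For good covers, part 3 replaces the sufficient conditions above by a necessary and sufficient one. For example, the functorial nerve theorem holds for every locally finite good closed cover of a CW complex or of a metrizable manifold.

The next theorem extends Björner's theorem to path-finite covers. Its main conclusion requires nothing of intersections of more than $n+1$ members.

**Theorem B.** *Let $\mathcal A$ be a path-finite cover of a mild space $X$, and let $n\ge0$. Suppose that $A_J$ is mild and $(n+1-\#J)$-connected for all $J\in N$ with $\#J\le n+1$. Then $\rho_S$ and $\rho_N$ are bijective on $\pi_k$ for $k\le n$. If the $A_J$ with $\#J=n+2$ are also mild, then $\rho_{N*}\rho_{S*}^{-1}$ is a well-defined surjection $\pi_{n+1}X\to\pi_{n+1}|N|$.*

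The last theorem makes no assumption on homotopy types.

**Theorem C.** *Let $\mathcal A$ be a locally finite closed cover of an arbitrary space $X$. If $(A_T,L(T))$ has the homotopy extension property for every $T\in N$, then $\rho_S$ is a homotopy equivalence.*

Together with the routine Lemma 2.2(b), Theorem C shows that the unified nerve theorem remains true when every occurrence of "compactly generated" and "locally finite dimensional" is deleted. Parts 1(a) and 2(a) are left as they are. Section 6 shows that path-finiteness and both mildness hypotheses are needed in Theorem A.

**Sources of the method.** Extending maps to neighborhoods up to homotopy is the basic device of shape theory [MS], and the descent results cited above suggested Theorem A. For locally finite closed covers, descent for shapes should give another route to part 2, though I know of no source that states it. Thickening closed sets and then using a partition of unity is done for convex covers in [BKRR, §3]. Here we thicken a cover of a test disc instead of the cover of $X$. This is why no separation axiom or local finiteness is needed.

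## 2. The projection to the nerve

This section collects standard arguments, valid for every cover.

Let $Z\to Y$ be a map with mapping cylinder $M$. It is *$n$-connected* if, for $0\le k\le n$, every map $(D^k,S^{k-1})\to(M,Z)$ is homotopic through maps of pairs to a map into $Z$. Equivalently, it is bijective on $\pi_k$ for $k<n$ and surjective on $\pi_n$. The condition is empty for $n<0$, and for $n=\infty$ it means weak equivalence.

The space $B$ is homeomorphic to the bar construction of the diagram $J\mapsto A_J$. The bar construction takes pointwise homotopy equivalences of diagrams of arbitrary spaces to homotopy equivalences ([BKRR, §2], [Hat, Proposition 4G.1]). This has two consequences.

- **(H1)** If $\mathcal A$ is good, then $\rho_N$ is a homotopy equivalence.
- **(H2)** If all $A_J$ have CW type, then so does $B$.

For (H2), apply the result to the natural maps $|\mathrm{Sing}\,A_J|\to A_J$, which are homotopy equivalences by Whitehead's theorem. The bar construction of a diagram of CW complexes and cellular maps is a CW complex.

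For $0\le n\le\infty$, define $B^n$ in the same way as $B$, using only the $J\in N$ with $\#J\le n+1$. Thus $B^\infty=B$, and the inclusion $B^n\to B$ is continuous. For a nonempty finite $J\subseteq I$, consider the open sets
$$V_J=\{t\in|N|: t_j>0\text{ for all }j\in J\},\qquad B^n_J=\{(x,t)\in B^n:t\in V_J\}.$$
They satisfy $V_J\cap V_{J'}=V_{J\cup J'}$. The set $V_J$ is empty if $J\notin N$. Otherwise it contracts linearly to $b_J$.

**Lemma 2.1.** *If $J\in N$ and $\#J\le n+1$, then $B^n_J\simeq A_J$. Otherwise $B^n_J$ is empty.*

*Proof.* The second claim is clear. For the first, use the maps $(x,t)\mapsto x$ and $x\mapsto(x,b_J)$, and the homotopy $(x,(1-s)t+sb_J)$.

A quotient map remains a quotient map after restriction over an open set, and after taking the product with $[0,1]$. So continuity of the homotopy can be checked on the pieces $A_{J'}\times(\Delta^{J'}\cap V_J)\times[0,1]$ with $J'\supseteq J$, where it is clear. ∎

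**Lemma 2.2.**

*(a) If $A_J$ is $(n+1-\#J)$-connected for all $J\in N$ with $\#J\le n+1$, then $\rho_N$ is $(n+1)$-connected.*

*(b) If $A_J$ is $\Lambda$-acyclic for all $J\in N$, then $\rho_N$ is a $\Lambda$-homology isomorphism.*

*Proof.* (a) We use the gluing theorem [tD, Theorem 6.7.9]: a map that is $r$-connected over each of two open sets, and $(r-1)$-connected over their intersection, is $r$-connected over their union.

Let $J\subseteq I$ be finite, possibly empty, and let $i_1,\dots,i_m\notin J$ be distinct. We claim that $\rho_N$ is $(n+1-\#J)$-connected over $\bigcup_{l\le m}V_{J\cup\{i_l\}}$.

For $m=1$ this follows from Lemma 2.1. For $m>1$, the last set meets the union of the others in $\bigcup_{l<m}V_{J\cup\{i_m,i_l\}}$. By induction on $m$, the map is $(n-\#J)$-connected over this intersection, so the gluing theorem proves the claim.

Now take $J=\emptyset$. Every compact subset of $|N|$ or $B$ lies in, or over, a finite union of the sets $V_{\{i\}}$. This proves (a).

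(b) Use the same induction, with the Mayer–Vietoris sequence and the five lemma in place of the gluing theorem. ∎

## 3. Mild spaces

**Lemma 3.1.** *Mildness is a homotopy invariant. Spaces of CW type are mild. So are metrizable spaces that are locally $n$-connected for every $n$.*

*Proof.* Let $a:Y\to Y'$ and $b:Y'\to Y$ satisfy $ba\simeq\mathrm{id}$, with $Y'$ mild. Given $f:C\to Y$, we have $af\simeq g|_C$ for some $g$ defined near $C$. Then $f\simeq bg|_C$, so $Y$ is mild.

A map from $C$ to a CW complex has image in a finite subcomplex. That subcomplex is a retract of an open subset of a Euclidean space [Hat, Corollary A.10]. By Tietze's theorem, the map extends to a neighborhood of $C$.

The last claim follows from the Kuratowski–Dugundji theorem [Hu, Chapter V, Theorem 2.1]. It says that if $Y$ is metrizable and $LC^n$, and $C$ is closed in a metrizable space $Z$ with $\dim(Z\setminus C)\le n+1$, then every map $C\to Y$ extends to a neighborhood of $C$. ∎

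The next lemma lets us apply mildness to one part of $C$ at a time.

**Lemma 3.2.** *Let $O\subseteq Y$ be a mild subspace, let $C\subset\mathbb R^m$ be compact, and let $f:C\to Y$ be a map. Let $W\subseteq\mathbb R^m$ be closed with $f(C\cap W)\subseteq O$, and let $K\subseteq C\cap\operatorname{int}W$ be compact. Then there are*

- *a compact neighborhood $Q\subseteq\operatorname{int}W$ of $K$,*
- *a map $f':C\cup Q\to Y$ with $f'(Q)\subseteq O$, and*
- *a homotopy from $f$ to $f'|_C$ that is stationary on $C\setminus\operatorname{int}W$ and keeps $C\cap W$ in $O$.*

*Proof.* Since $O$ is mild, there are an open set $V\supseteq C\cap W$, a map $g:V\to O$, and a homotopy $H:(C\cap W)\times[0,1]\to O$ from the restriction of $f$ to that of $g$.

Choose a compact neighborhood $Q\subseteq V\cap\operatorname{int}W$ of $K$. Choose a continuous $\lambda:\mathbb R^m\to[0,1]$ equal to $1$ on $Q$ and to $0$ off $\operatorname{int}W$. Put
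$$f_s(p)=\begin{cases}H(p,s\lambda(p)),&p\in C\cap W,\\ f(p),&p\in C\setminus\operatorname{int}W.\end{cases}$$
The formulas agree on the overlap of these two closed sets. Since $f_1=g$ on $C\cap Q$, we may define $f'$ to be $f_1$ on $C$ and $g$ on $Q$. ∎

**Lemma 3.3.** *Let $Z\subseteq Y$, with both spaces mild. Let $C\subset\mathbb R^m$ be compact, let $\varphi:\mathbb R^m\to\mathbb R$ be continuous, and let $\Phi:C\to Y$ send $C\cap\{\varphi\ge1\}$ into $Z$. Then there are a neighborhood $C'$ of $C$ and a map $\Phi':C'\to Y$ such that*

- *$\Phi'$ sends $C'\cap\{\varphi\ge4\}$ into $Z$, and*
- *$\Phi\simeq\Phi'|_C$ through maps sending $C\cap\{\varphi\ge4\}$ into $Z$.*

*Proof.* Apply Lemma 3.2 with $O=Z$, $W=\{\varphi\ge1\}$ and $K=C\cap\{\varphi\ge2\}$. Apply it again to the resulting map, with $O=Y$, $W=\{\varphi\le3\}$ and $K=C\cap\{\varphi\le2\}$.

The second step changes neither the domain nor the map where $\varphi\ge4$. The two sets $K$ cover $C$, so the final domain is a neighborhood of $C$. ∎

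The following is an analogue of Hanner's theorem on open unions of absolute neighborhood retracts.

**Lemma 3.4.** *If $Y$ has an open cover whose members and their finite intersections are all mild, then $Y$ is mild.*

*Proof.* First let $Y=U\cup V$, with $U$, $V$ and $U\cap V$ open and mild. Let $f:C\to Y$ be given. The compact sets $C\setminus f^{-1}V$ and $C\setminus f^{-1}U$ are disjoint. Choose a continuous $\varphi:\mathbb R^m\to[0,7]$ equal to $0$ on the first and to $7$ on the second.

Apply Lemma 3.2 three times, each time to the map produced by the previous step, with the following data.

| Step | $O$ | $W$ | $K$ |
|---|---|---|---|
| 1 | $U\cap V$ | $\{1\le\varphi\le6\}$ | $C\cap\{2\le\varphi\le5\}$ |
| 2 | $U$ | $\{\varphi\le3\}$ | $C\cap\{\varphi\le2\}$ |
| 3 | $V$ | $\{\varphi\ge4\}$ | $C\cap\{\varphi\ge5\}$ |

After step 1, points of the domain with $\varphi\le3$ map into $U$, and points with $\varphi\ge4$ map into $V$. Step 2 changes nothing where $\varphi\ge4$. So the hypotheses of Lemma 3.2 hold at each step. The final map is defined on a neighborhood of $C$, and its restriction to $C$ is homotopic to $f$.

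For a finite cover $U_1,\dots,U_r$, use induction on $r$ with $U=U_1\cup\dots\cup U_{r-1}$ and $V=U_r$. The intersection $U\cap V$ is covered by the $r-1$ sets $U_i\cap U_r$, so it is mild.

For a general cover, the compact set $f(C)$ lies in a finite union of members. ∎

The empty space is mild. So Lemma 2.1 and Lemma 3.4, applied to the cover of $B^n$ by the sets $B^n_{\{i\}}$, give the following.

**Corollary 3.5.** *If $A_J$ is mild for all $J\in N$ with $\#J\le n+1$, then $B^n$ is mild.*

## 4. Proofs of Theorems A and B

Throughout this section, $\mathcal A$ is path-finite.

The next lemma factors a lifting problem for $\rho_S$ through a compact Euclidean set $K_0$. The problem may have no solution in $K_0$, but it has one in every neighborhood of $K_0$.

**Lemma 4.1.** *Let $D=D^k$ with $k\le n\le\infty$, and let $R\subseteq D$ be closed. Let $f:D\to X$ and $g:R\to B^n$ satisfy $\rho_Sg=f|_R$. Then there are a finite set $E\subseteq I$ and a cover $(F_i)_{i\in E}$ of $D$ by nonempty closed sets with $f(F_i)\subseteq A_i$, such that the sets*
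$$K_\varepsilon=\{(p,t)\in D\times\Delta^E:\ \#\operatorname{supp}t\le n+1,\ \operatorname{dist}(p,F_i)\le\varepsilon\text{ for all }i\in\operatorname{supp}t\},\qquad\varepsilon\ge0,$$
*have the following properties.*

*(a) Each $K_\varepsilon$ is compact, and $\bigcap_{\varepsilon>0}K_\varepsilon=K_0$. The map $f_\sharp:K_0\to B^n$, $(p,t)\mapsto(f(p),t)$, is continuous.*

*(b) There is a map $\nu:R\to\Delta^E$ with graph in $K_0$, and a homotopy $g_s$ from $g$ to $p\mapsto f_\sharp(p,\nu(p))$ with $\rho_Sg_s=f|_R$ for all $s$.*

*(c) For each $\varepsilon>0$, the map $\nu$ extends to a map $\mu:D\to\Delta^E$ with graph in $K_\varepsilon$.*

*Proof.* Choose a continuous surjection $\pi:[0,1]\to D$ and apply path-finiteness to $f\pi$. The images under $\pi$ of the resulting closed sets form a finite closed cover of $D$. Assign to each of them an index $i$ such that $f$ maps it into $A_i$.

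Write $g(p)=(f(p),\tau(p))$, where $\tau:R\to|N|$. Put $m(t)=\max_it_i$ and
$$R_i=\{p\in R:\tau_i(p)\ge m(\tau(p))/2\}.$$
The image of $\tau$ lies in a finite subcomplex. So the sets $R_i$ are closed, and only finitely many are nonempty. Also $f(R_i)\subseteq A_i$, because $\tau_i>0$ on $R_i$.

Let $F_i$ be the union of $R_i$ and the closed sets assigned the index $i$. Let $E=\{i:F_i\neq\emptyset\}$.

(a) The set $K_\varepsilon$ is the finite union, over nonempty $J\subseteq E$ with $\#J\le n+1$, of the compact sets
$$\{p\in D:\operatorname{dist}(p,F_i)\le\varepsilon\text{ for all }i\in J\}\times\Delta^J.$$
For $\varepsilon=0$, the map $f_\sharp$ sends each nonempty piece continuously into $A_J\times\Delta^J$, so it is continuous. The claim about the intersection follows from the definition.

(b) For $t\in|N|$, put
$$\theta(t)_i=\frac{\max(0,\,t_i-m(t)/2)}{\sum_j\max(0,\,t_j-m(t)/2)}.$$
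The map $\theta$ sends each simplex continuously into itself. Hence $(x,t)\mapsto(x,(1-s)t+s\theta(t))$ is a continuous homotopy of $B^n$. Let $g_s$ be its composite with $g$, and let $\nu=\theta\tau$.

If $\nu_i(p)>0$, then $p\in R_i\subseteq F_i$. Moreover $\operatorname{supp}\nu(p)\subseteq\operatorname{supp}\tau(p)$. So the graph of $\nu$ lies in $K_0$.

(c) By Tietze's theorem, $\nu$ extends to a map $\tilde\nu:D\to\Delta^E$. Choose a continuous $\delta:D\to[0,1]$ with zero set $R$, and put
$$w_i(p)=\max\bigl(0,\,\varepsilon-\operatorname{dist}(p,F_i)\bigr)\cdot\bigl(\tilde\nu_i(p)+\delta(p)\bigr).$$
On $R$ we have $w_i=\varepsilon\nu_i$. Off $R$ we have $w_i(p)>0$ whenever $p\in F_i$. So $\mu=w/\sum_iw_i$ is a continuous extension of $\nu$, and $\mu_i(p)>0$ implies $\operatorname{dist}(p,F_i)<\varepsilon$. If $n=\infty$, we are done.

Otherwise we must shrink the supports to size at most $n+1$. Let $J$ be a support of a value of $\mu$, of the largest size that occurs, and suppose $\#J\ge n+2$. The compact set $Z=\mu^{-1}(\Delta^J)$ has dimension at most $k\le n$, and $\partial\Delta^J$ is a sphere of dimension at least $n$.

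A map from a closed subset of a separable metric space of dimension at most $d$ to $S^d$ extends over the whole space [HW, Theorem VI.4]. So the restriction of $\mu$ to $\mu^{-1}(\partial\Delta^J)$ extends to a map $Z\to\partial\Delta^J$. Replace $\mu|_Z$ by this extension.

By maximality of $J$, the set $\{p:\operatorname{supp}\mu(p)=J\}$ is open. The new map is continuous on $Z$ and agrees with the old one on the closed complement of this open set. It is therefore continuous. Supports have only shrunk, the values on $R$ are unchanged, and $J$ no longer occurs as a support. After finitely many such steps, all supports have size at most $n+1$. ∎

**Proposition 4.2.** *Let $e:B\to Y$ be a map to a mild space. Let $g:S^{k-1}\to B$ be a map, with $k\ge1$. If $\rho_Sg$ extends over $D^k$, then so does $eg$.*

*Proof.* Let $f:D^k\to X$ extend $\rho_Sg$. Apply Lemma 4.1 with $n=\infty$ and $R=S^{k-1}$.

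Since $Y$ is mild, $ef_\sharp$ is homotopic to the restriction of a map $\Psi$ defined on a neighborhood of $K_0$ in $\mathbb R^k\times\mathbb R^E$. By (a), this neighborhood contains $K_\varepsilon$ for some $\varepsilon>0$. Choose $\mu$ as in (c).

The map $p\mapsto\Psi(p,\mu(p))$ is defined on $D^k$. Its restriction to $S^{k-1}$ is homotopic to $p\mapsto ef_\sharp(p,\nu(p))$, and hence to $eg$ by (b). So $eg$ extends over $D^k$. ∎

**Proposition 4.3.** *Let $0\le n\le\infty$. If $X$ is mild, and $A_J$ is mild for all $J\in N$ with $\#J\le n+1$, then $\rho_S:B^n\to X$ is $n$-connected.*

*Proof.* Let $M$ be the mapping cylinder. It consists of $X$ and the points $[b,a]$ with $b\in B^n$ and $a\in[0,1]$, where $[b,0]=\rho_S(b)$. Identify $b$ with $[b,1]$. The space $M\simeq X$ is mild, and $B^n$ is mild by Corollary 3.5. Let $q_s:M\to M$ be the homotopy that fixes $X$ and sends $[b,a]$ to $[b,sa]$.

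Put $D=D^k$ and $S=S^{k-1}$, with $k\le n$. Let $\alpha:(D,S)\to(M,B^n)$ be a map. We must deform $\alpha$ through maps of pairs into $B^n$.

*Step 1: a normal form for $\alpha$.* Put
$$R=\{p\in D:\|p\|\ge1/2\},\qquad r(p)=\max(0,\,2\|p\|-1).$$
After a radial deformation of $D$, we may assume that $\alpha(R)\subseteq B^n$. Put $f=q_0\alpha:D\to X$ and $g=\alpha|_R$, and apply Lemma 4.1.

The map $\alpha$ is homotopic rel $S$ to $p\mapsto q_{r(p)}\alpha(p)$. This map equals $f(p)$ for $\|p\|\le1/2$, and $[g(p),r(p)]$ on $R$. Replacing $g$ by $g_s$ shows that $\alpha$ is homotopic, through maps of pairs, to
$$\alpha'(p)=\begin{cases}f(p),&\|p\|\le1/2,\\ [f_\sharp(p,\nu(p)),\,r(p)],&p\in R.\end{cases}$$

*Step 2: a compact model of the cylinder.* Put
$$C_\varepsilon=\{(p,at):(p,t)\in K_\varepsilon,\ 0\le a\le4\}\subset\mathbb R^k\times\mathbb R^E,\qquad\varphi(p,v)=\sum_iv_i.$$
Since the $F_i$ cover $D$, the set $C_0$ contains $D\times\{0\}$. The compact sets $C_\varepsilon$ therefore decrease to $C_0$ as $\varepsilon\to0$. Define
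$$\Phi:C_0\to M,\qquad\Phi(p,at)=[f_\sharp(p,t),\,\min(a,1)].$$
For $a=0$ the value is $f(p)$, so $\Phi$ is well defined. It is continuous because $K_0\times[0,4]\to C_0$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. It sends $C_0\cap\{\varphi\ge1\}$ into $B^n$.

Apply Lemma 3.3 to $B^n\subseteq M$, obtaining $\Phi':C'\to M$. Choose $\varepsilon>0$ with $C_\varepsilon\subseteq C'$, and choose $\mu$ as in Lemma 4.1(c).

*Step 3: the deformation.* Define
$$\beta_s(p)=\bigl(p,\ 4\,((1-s)r(p)+s)\,\mu(p)\bigr)\in C_\varepsilon.$$
Since $\mu=\nu$ on $R$ and $r=0$ off $R$, the map $\beta_0$ takes values in $C_0$. Also $\varphi\beta_s=4$ on $S$ for all $s$, and $\varphi\beta_1=4$ on all of $D$.

The map $\Phi\beta_0$ is given by the formula for $\alpha'$ with $r$ replaced by $\min(4r,1)$. So it is homotopic to $\alpha'$ rel $S$. The two conclusions of Lemma 3.3 now give homotopies of maps of pairs
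$$\alpha\simeq\alpha'\simeq\Phi\beta_0\simeq\Phi'\beta_0\simeq\Phi'\beta_1.$$
The last map has image in $B^n$. ∎

**Proof of Theorem A.**

1. The space $B$ is mild by Corollary 3.5. Proposition 4.2 with $e=\mathrm{id}_B$ gives injectivity on all homotopy groups; its case $k=1$ gives injectivity on $\pi_0$. If $X$ is mild, apply Proposition 4.3 with $n=\infty$.
2. By (H2), $B$ has CW type. So if $\rho_S$ is a homotopy equivalence, then $X$ has CW type. Conversely, suppose that $X$ has CW type. Then $\rho_S$ is a weak equivalence by part 1 and Lemma 3.1. By Whitehead's theorem it is a homotopy equivalence.
3. If $X\simeq|N|$, then $X$ has CW type. The rest follows from part 2 and (H1), since contractible spaces have CW type. ∎

**Proof of Theorem B.** By Lemma 2.2(a), $\rho_N$ is bijective on $\pi_k$ for $k\le n$ and surjective on $\pi_{n+1}$.

The space $|N|$ is mild. By Proposition 4.2 with $e=\rho_N$, two classes with the same image under $\rho_{S*}$ have the same image under $\rho_{N*}$. Hence $\rho_S$ is injective on $\pi_k$ for $k\le n$.

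By Proposition 4.3, the composite $B^n\to B\to X$ is surjective on $\pi_k$ for $k\le n$. Every point of $B$ is joined by a path to a point of $B^n$. So $\rho_S:B\to X$ is surjective on $\pi_k$ for $k\le n$, at all base points.

Under the additional hypothesis, Proposition 4.3 for $n+1$ shows that $\rho_S$ is surjective on $\pi_{n+1}$. Its kernel lies in the kernel of the surjection $\rho_{N*}$. This proves the last claim. ∎

## 5. Proof of Theorem C

The proof in [BKRR] uses a Reedy structure on the face poset of the nerve, which amounts to an induction starting at the maximal simplices. Without local finite dimensionality there may be no maximal simplices, as for the cover of $[0,\infty)$ by the rays $[j,\infty)$, $j\in\mathbb N$. We instead push points into deeper and deeper intersections, with a rule that stops the process after locally finitely many steps.

**Step 1: deformations at each depth.** For $k\ge1$, let $X_k=\bigcup_{\#T=k}A_T$, so that $X_1=X$. The family $(A_T)_{T\in N}$ is closed and locally finite, so each $X_k$ is closed. For $\#T=k$ we have $L(T)=A_T\cap X_{k+1}$, which is therefore closed.

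We recall Strøm's construction [St]. The homotopy extension property gives a retraction
$$(h_T,\ell_T):A_T\times[0,1]\to(A_T\times\{0\})\cup(L(T)\times[0,1]).$$
Put $u_T(x)=\max_s\,(s-\ell_T(x,s))$. This is a continuous function $A_T\to[0,1]$. Its zero set is $L(T)$, because $L(T)$ is closed. If $u_T(x)<1$, then $\ell_T(x,1)>0$, so $h_T(x,1)\in L(T)$.

For distinct $T,T'$ of size $k$, we have $A_T\cap A_{T'}\subseteq L(T)\cap L(T')$. We can therefore glue over the locally finite closed cover of $X_k$ by these sets. Each $u_T$ extends continuously by zero to $X_k$. We also obtain continuous maps
$$u_k=\sum_{\#T=k}u_T:X_k\to[0,1],\qquad h_k:X_k\times[0,1]\to X_k,$$
where $h_k=h_T$ on $A_T\times[0,1]$. They satisfy:

- (i) $u_k^{-1}(0)=X_{k+1}$.
- (ii) $h_k(x,s)=x$ if $s=0$ or $x\in X_{k+1}$.
- (iii) $h_k(x,1)\in X_{k+1}$ if $u_k(x)<1$.
- (iv) If $x\in A_i\cap X_k$, then $h_k(x,s)\in A_i$ for all $s$.

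To check (iv), let $x\in A_T$ with $\#T=k$. If $i\in T$, then $h_k(x,s)\in A_T\subseteq A_i$. If $i\notin T$, then $x\in L(T)$, and $x$ does not move.

**Step 2: a recursion.** We define continuous maps $g_k:X\to X$ and $d_k:X\to[0,1]$ such that
$$d_k(x)<1\ \Longrightarrow\ g_k(x)\in X_k.\tag{$*$}$$
Start with $g_1=\mathrm{id}$ and $d_1=0$. Given $g_k$ and $d_k$, the closed sets $P_k=g_k^{-1}(X_k)$ and $Q_k=d_k^{-1}(1)$ cover $X$ by $(*)$. Put $a_k=\min(1,\,2-2d_k)$ and
$$G_k(x,s)=\begin{cases}h_k(g_k(x),\,s\,a_k(x)),&x\in P_k,\\ g_k(x),&x\in Q_k,\end{cases}$$
$$d_{k+1}(x)=\begin{cases}\min\bigl(1,\ 2d_k(x)+u_k(g_k(x))\bigr),&x\in P_k,\\ 1,&x\in Q_k.\end{cases}$$
In each definition the two formulas agree on $P_k\cap Q_k$, so both maps are continuous. Put $g_{k+1}=G_k(\cdot,1)$.

Suppose $d_{k+1}(x)<1$. Then $x\in P_k$, $d_k(x)<1/2$ and $u_k(g_k(x))<1$. Hence $a_k(x)=1$, and (iii) gives $g_{k+1}(x)\in X_{k+1}$. So $(*)$ holds for $k+1$.

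**Step 3: the recursion stops locally.** Fix $x\in X$. Let $T=\{i:x\in A_i\}$ and $k=\#T$, which is finite and positive. By (i), (ii) and induction, $g_j(x)=x$ and $d_j(x)=0$ for $j\le k$. Consequently
$$d_{k+1}(x)=u_T(x)>0.$$
So $d_{k+1}$ is bounded below by a positive constant on some neighborhood $U$ of $x$. Since $d_{j+1}\ge\min(1,2d_j)$ everywhere, there is $j_0$ such that $d_j=1$ on $U$ for all $j\ge j_0$. For those $j$, the homotopy $G_j$ is stationary on $U$.

It follows that the sequence $(g_k)$ is locally eventually constant. Let $g$ be its eventual value. Run $G_k$ during the time interval $[1-2^{1-k},\,1-2^{-k}]$, and take the value $g$ at time $1$. Locally on $X$ this is a finite concatenation, so it is a continuous homotopy $H$ from $\mathrm{id}_X$ to $g$. By (iv),
$$H(A_i\times[0,1])\subseteq A_i,\qquad\text{and}\qquad g_k(x)\in A_i\ \Longrightarrow\ g(x)\in A_i.\tag{$**$}$$

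**Step 4: a map to the nerve.** For $T\in N$ with $\#T=k$, define a continuous function on $X$ by
$$\psi_T(x)=\begin{cases}(1-d_k(x))\,u_T(g_k(x)),&x\in P_k,\\ 0,&x\in Q_k.\end{cases}$$
These functions have three properties.

- If $\psi_T(x)>0$, then $g_k(x)\in A_T$, so $g(x)\in A_T$ by $(**)$.
- The family $(\psi_T)$ is locally finite. Indeed, on the neighborhood $U$ of Step 3, $\psi_T$ vanishes when $\#T\ge j_0$. For each fixed $k$, the family $(g_k^{-1}A_T)_{\#T=k}$ is locally finite.
- For $T=\{i:x\in A_i\}$, Step 3 gives $\psi_T(x)=u_T(x)>0$.

We may therefore put
$$\mu(x)=\frac{\sum_T\psi_T(x)\,b_T}{\sum_T\psi_T(x)}.$$
Then $g(x)\in A_{\operatorname{supp}\mu(x)}$, and in particular $\mu(x)\in|N|$. Locally, $\mu$ takes values in a finite subcomplex and has continuous coordinates. So $\mu:X\to|N|$ is continuous.

**Step 5: the homotopy inverse.** The sets $A_J\times\Delta^J$ form a locally finite closed family in $X\times|N|$. Hence the topology of $B$ is the subspace topology from $X\times|N|$. So
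$$\sigma:X\to B,\qquad\sigma(x)=(g(x),\mu(x)),$$
is continuous, and $\rho_S\sigma=g\simeq\mathrm{id}_X$.

To deform $\mathrm{id}_B$ to $\sigma\rho_S$, use first
$$((x,t),s)\mapsto(H(x,s),\,t)$$
and then
$$((x,t),s)\mapsto\bigl(g(x),\,(1-s)t+s\mu(x)\bigr).$$
The first homotopy stays in $B$ by $(**)$. The second stays in $B$ because $g(x)\in A_i$ for every $i\in\operatorname{supp}t\cup\operatorname{supp}\mu(x)$. Both are continuous, since locally in $x$ only finitely many barycentric coordinates occur. ∎

## 6. Examples

**A cover to which Theorem A applies but 1(b) does not.** For $c=0,1$, let $F_c\subset[0,1]$ be the union of $\{0\}$ and the intervals $[\frac1{j+1},\frac1j]$ with $j\ge1$ and $j\equiv c\pmod 2$. In a triangle with base $[0,1]$, let $A_c$ be the cone over $F_c$ from the apex. Attach an arc $A_2$ to the triangle by its endpoints, at the points $2/5$ and $3/4$ of the base.

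The sets $A_0,A_1,A_2$ form a good closed cover of a compact polyhedron, and the nerve is a circle. Theorem A applies.

The set $A_0$ is not locally connected, so the theorems for absolute retracts do not apply. The latching condition also fails. Otherwise some neighborhood of $L(\{0\})$ in $A_0$ would retract onto $L(\{0\})$. For large even $j$, the retraction would send $[\frac1{j+1},\frac1j]$ to a path in $L(\{0\})$ that joins its endpoints and stays near $0$. But every path in $L(\{0\})$ joining these points passes through the apex.

**Path-finiteness is needed.** Cover $[0,1]$ by $\{0\}$ and the intervals $[\frac1{j+1},\frac1j]$, $j\ge1$. This cover is countable, closed and good, and it satisfies the latching condition. Every point lies in at most two members. Yet its nerve is disconnected. So point-finiteness can replace neither path-finiteness in Theorem A nor local finiteness in Theorem C.

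**Mildness of $X$ is needed.** Griffiths' space [Gr] is the union of two closed cones meeting in one point, and it is not simply connected. The two cones form a good closed cover for which $\rho_S$ is not a weak equivalence.

**Mildness of the intersections is needed.** The Warsaw circle divides $S^2$ into two closed sets. These sets and their intersection are weakly contractible [BKRR, Remark 5.12]. So $B$ is weakly contractible, and $\rho_S$ is not a weak equivalence, although $X=S^2$ is mild.
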